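\documentclass[a4paper,11pt]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Ult}{Ult}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hull}{Hull}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\Col}{Col}
\newcommand{\NS}{\mathsf{NS}_{\omega_1}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbB}{\mathbb{B}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sM}{\mathscr{M}}
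\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\pow}{\mathscr{P}}
\newcommand{\uu}{\mathbf{u}_2}
\newcommand{\game}{\mathbf{G}}
\newenvironment{claimproof}{\begin{proof}\renewcommand{\qedsymbol}{$\blacksquare$}}{\end{proof}}

\title[Increasing $\uu$ without a precipitous ideal]{Increasing the second uniform indiscernible without a precipitous ideal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Stationary set preserving forcing, side conditions, second uniform indiscernible, games, Woodin cardinals.}
\subjclass[2020]{03E57, 03E55, 03E45}

\begin{document}

\begin{abstract}
De Bondt and Veli\v{c}kovi\'c showed that if $\NS$ is precipitous and enough sharps exist, then a strongly ssp forcing increases $\uu$ beyond any given ordinal. We dispense with precipitousness. It suffices that every stationary set belongs to some generic normal ultrafilter with well-founded ultrapower. Alternatively, if $\delta$ is Woodin in some inner model containing $V_\delta$, then $\uu$ can be increased beyond any $\lambda<\delta$ by a strongly \emph{semiproper} forcing that gives no uncountable regular cardinal countable cofinality. The second hypothesis is optimal for extender models closed under sharps: over such a model, $\uu$ can be increased by $\omega_1$-preserving forcing if and only if such a $\delta$ exists. Both forcing results come from one side condition construction, which succeeds whenever any ssp forcing adds the relevant generic iteration.
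\end{abstract}

\maketitle

\section{Introduction}

Applications of forcing axioms beyond $\mathsf{PFA}$ depend on a supply of stationary set preserving (ssp) forcings that do something no proper forcing can do. A basic test case is the size of the second uniform indiscernible $\uu$, which equals $\boldsymbol{\delta}^1_2$ when all reals have sharps. In the presence of large cardinals, proper forcing leaves this ordinal unchanged \cite{fm}. On the other hand, Woodin proved that $\uu=\omega_2$ if $\NS$ is saturated and $\pow(\omega_1)^\#$ exists \cite[Theorem 3.17]{woodin}. So Shelah's semiproper iteration for saturating $\NS$ forces $\uu=\omega_2$ from a Woodin cardinal with a measurable above it. Forcings that increase $\uu$ in a single step were found by Ketchersid, Larson and Zapletal \cite{klz} and by Claverie and Schindler \cite{cs}. De Bondt and Veli\v{c}kovi\'c \cite{dbv} then gave a third one, whose conditions are finite chains of countable models that grow according to winning strategies in a game. They isolated a strong preservation property of this forcing, which they called \emph{strongly ssp}. Their main result \cite[Theorem 5.10, Corollary 5.11]{dbv} is that if $\NS$ is precipitous and enough sharps exist, then for every $\lambda$ a strongly ssp forcing makes $\uu>\lambda$. All three constructions start from a precipitous ideal, and all three give some regular cardinal countable cofinality. The forcing of \cite{dbv} is semiproper only if every ssp forcing is \cite[Remark 5.12]{dbv}.

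In this article we ask which hypothesis is really needed. We show that either of the following can replace precipitousness.
\begin{itemize}
\item We say that $\omega_1$ is \emph{everywhere generically measurable} if for each stationary $S\subseteq\omega_1$ some forcing adds a $V$-normal ultrafilter $U$ on $\pow(\omega_1)^V$ such that $S\in U$ and $\Ult(V,U)$ is well-founded.
\item We say that $\delta$ is \emph{locally Woodin} if $\delta$ is a Woodin cardinal in some inner model of $\ZFC$ that contains $V_\delta$.
\end{itemize}
The first is a version of semi-precipitousness \cite{dl,fg}. It holds if $\NS$ is precipitous. By the stationary tower it also holds if there is a Woodin cardinal, whereas even a supercompact cardinal does not imply that $\NS$ is precipitous \cite{fms}. The second does not involve generic embeddings of $V$ at all. Under sharps it is weaker than the existence of a Woodin cardinal, and the least locally Woodin cardinal has countable cofinality (Lemma~\ref{lem cof}).

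Our main result is Theorem~\ref{th main}. Assume that every set has a sharp. \emph{If $\omega_1$ is everywhere generically measurable, then for every $\lambda$ a strongly ssp forcing makes $\uu>\lambda$. If $\delta$ is locally Woodin, then for every $\lambda<\delta$ a strongly semiproper forcing makes $\uu>\lambda$ and preserves all uncountable cofinalities as uncountable.} Two further theorems show that this is sharp in different senses. Theorem~\ref{th equiv} says that our forcing is strongly ssp as soon as \emph{any} ssp forcing adds the generic iteration that it is designed to add. Theorem~\ref{th mice} says that over an iterable extender model closed under sharps, an $\omega_1$-preserving forcing can increase $\uu$ \emph{if and only if} there is a locally Woodin cardinal. The closest converse that we know of is due to Fuchs and Schindler \cite{fs}: if $0^{\P}$ does not exist and an $\omega_1$-preserving forcing increases $\boldsymbol{\delta}^1_2$ while giving all reals sharps, then $\omega_1$ is measurable in the core model.

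The shape of the forcing, the use of games, and the amalgamation argument are taken from \cite{dbv}. There are two changes. The structure that we iterate is an initial segment of a model $L[A]$, and its generic embeddings need not extend to $V$. Also, the side conditions grow by end-extension and are gradually frozen, which allows towers of ultrafilters in place of a single ultrafilter. Catching antichains by end-extension is a technique of \cite{fms} and of Woodin \cite{larson}. Playing against a whole sequence of strategies inside an elementary submodel is an argument from Namba forcing, used in \cite{fm2,dbv2}. Kasum and Veli\v{c}kovi\'c \cite{kv}, building on \cite{as}, have a general criterion in terms of generic embeddings for a problem to be solvable by ssp forcing. The first half of Theorem~\ref{th main} is close in spirit to that criterion, with a strongly ssp forcing in the conclusion. The method behind Theorem~\ref{th mice}, comparison followed by boundedness, goes back to Steel and Welch \cite{sw}; see also \cite[Chapter 3]{woodin}.

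\section{Preliminaries}

We write $[D]^\omega$ for the set of countable subsets of $D$. If $M\prec H_\theta$ and $Z$ is a subset of an element of $M$, then
\[\Hull(M,Z)=\{f(\vec z\,): f\in M \text{ a function},\ \vec z\in Z^{<\omega}\cap\operatorname{dom}(f)\}\]
is the least elementary submodel of $H_\theta$ that includes $M\cup Z$.

\subsection{Iterable structures}

\begin{definition}\label{def scheme}
A \emph{scheme} in a model $N$ of $\ZFC$ is a triple $\bbS=(I,\bbB,\dot U)$ for which $N$ satisfies the following.
\begin{enumerate}[label=(\alph*)]
\item $I$ is a nonempty $\subseteq$-chain of transitive sets, each of which includes $\omega_1$.
\item $\bbB$ is a forcing with a largest element. It forces that $\dot U=(\dot U_D:D\in I)$, where $\dot U_D$ is an ultrafilter on the ground model subsets of $[D]^\omega$, and that for $D\subseteq D'$,
\[S\in\dot U_D\iff\{a\in[D']^\omega:a\cap D\in S\}\in\dot U_{D'}.\]
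\item $\bbB$ forces that the ultrapower $j:N\to\Ult(N,\dot U)$, formed with the ground model functions on the sets $[D]^\omega$, is well-founded, and that the identity function on $[D]^\omega$ represents $j[D]$.
\end{enumerate}
An \emph{iteration} of $(N,\bbS)$ is a commuting system $(N_\alpha,j_{\alpha\beta},g_\alpha)$ with $N_0=N$, in which $g_\alpha$ is $j_{0\alpha}(\bbB)$-generic over $N_\alpha$, the model $N_{\alpha+1}$ is the ultrapower of $N_\alpha$ by the tower that $g_\alpha$ determines, and direct limits are taken at limit stages. The models are allowed to be ill-founded, and the well-founded ones are taken to be transitive. We call $(N,\bbS)$ \emph{iterable} if all of its iterations, in all forcing extensions, consist of well-founded models.
\end{definition}

The next lemma is the usual Gaifman argument; compare \cite[Section 3.1]{woodin}.

\begin{lemma}\label{lem iterable}
Let $N$ be an inner model with a proper class of inaccessibles and let $\bbS$ be a scheme in $N$. If $\eta$ is inaccessible in $N$ and $\bbS\in V_\eta^N$, then $(V_\eta^N,\bbS)$ is iterable.
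\end{lemma}

\begin{proof}
The model $V_\eta^N$ contains every subset of $\bbB$ in $N$ and every function in $N$ from some $[D]^\omega$ into $V_\eta^N$. So its iterations are exactly the restrictions of the iterations of $N$, and it suffices to show that $N$ is iterable.

Call $(\gamma,\xi)$ \emph{bad} for $N$ if in some forcing extension there is an iteration of $N$ of length $\gamma+1$ with $j_{0\gamma}(\xi)$ in the ill-founded part. For any inaccessible $\eta'$ of $N$ above $\xi$ and $\eta$, the existence of such an iteration is a $\Sigma^1_1$ statement about a real coding $V_{\eta'}^N$ and $\gamma$. So it holds in some extension of $V$ if and only if it holds in a sufficiently large collapse of $N$. Hence the class of bad pairs is definable in $N$ from $\bbS$, and the same definition works in every well-founded iterate.

Iteration maps are cofinal in the ordinals. So if $N$ is not iterable, there is a lexicographically least bad pair $(\gamma,\xi)$. Fix a witnessing iteration. The models before $N_\gamma$ are well-founded, so $\gamma$ is a limit ordinal by \ref{def scheme}(c). There are then $\alpha<\gamma$ and $\xi'<j_{0\alpha}(\xi)$ such that $j_{\alpha\gamma}(\xi')$ is in the ill-founded part. The tail of the iteration shows that $(\gamma',\xi')$ is bad for $N_\alpha$ for some $\gamma'\leq\gamma\leq j_{0\alpha}(\gamma)$. But by elementarity $(j_{0\alpha}(\gamma),j_{0\alpha}(\xi))$ is the least bad pair for $N_\alpha$.
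\end{proof}

Suppose that $\nu$ is an uncountable cardinal, $A\subseteq\nu$, and $A^\#$ exists. Let $(c_\alpha:\alpha\in\mathrm{Ord})$ enumerate the Silver indiscernibles of $L[A]$ above $\nu$, and put
\[\sH_A=L_{c_\omega}[A]=V_{c_\omega}^{L[A]}.\]
This is an elementary submodel of $L[A]$ of size $\nu$. Each of its elements has the form $\tau(\xi,c_0,\dots,c_n)$, where $\xi<\nu$ and $\tau$ is a Skolem term that may mention $A$ and $\nu$.

\begin{lemma}\label{lem stretch}
In any forcing extension, let $X\prec\sH_A$ contain $A$, $\nu$ and all $c_n$ for $n<\omega$. Then the transitive collapse of $X$ is $V_\eta^N$, where $N$ is an inner model and $\eta$ is inaccessible in $N$. Moreover the inverse of the collapse extends to an elementary embedding of $N$ into $L[A]$.
\end{lemma}

\begin{proof}
Let $Y$ be the Skolem hull of $X\cup\{c_\alpha:\alpha\geq\omega\}$ in $L[A]$. It suffices to show that $Y\cap\sH_A=X$, since we can then take the collapse of $Y$ for $N$ and the image of $c_\omega$ for $\eta$. Let $y\in Y\cap\sH_A$. Write $y=\tau(\xi,c_0,\dots,c_n,c_{\alpha_1},\dots,c_{\alpha_k})$ with $\xi\in X\cap\nu$ and $\omega\leq\alpha_1<\dots<\alpha_k$. As $y\in\sH_A$, also $y=\sigma(\xi',c_0,\dots,c_m)$ for some $\xi'<\nu$ and some finite $m\geq n$. By indiscernibility $y=\tau(\xi,c_0,\dots,c_n,c_{m+1},\dots,c_{m+k})\in X$.
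\end{proof}

\begin{definition}
A \emph{frame} is a triple $\cF=(\nu,A,\bbS)$, where $\nu$ and $A$ are as above and $\bbS=(I,\bbB,\dot U)\in\sH_A$ is a scheme in $L[A]$, such that for every $D\in I$:
\begin{enumerate}[label=(\alph*)]
\item every countable subset of $D$ belongs to $L[A]$,
\item every function from $[D]^\omega$ to $\nu$ is a union of countably many functions that belong to $L[A]$.
\end{enumerate}
\end{definition}

By (a), the model $L[A]$ computes $\omega_1$ and the sets $[D]^\omega$ correctly. Given a frame, we write $\sH$ for $\sH_A$. The maps $\xi\mapsto\tau(\xi,c_0,\dots,c_n)$ form a countable set $\cG\subseteq\sH$ of functions on $\nu$ whose ranges cover $\sH$. We regard $\sH$, $\cG$ and $(c_n:n<\omega)$ as parts of $\cF$.

\begin{lemma}\label{lem cover}
Let $\cF$ be a frame, $D\in I$ and $\psi:[D]^\omega\to\sH$. There is a countable set $\cG_\psi\subseteq\sH$ of functions on $[D]^\omega$ such that for every $a\in[D]^\omega$ some $f\in\cG_\psi$ satisfies $f(a)=\psi(a)$.
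\end{lemma}

\begin{proof}
For $h\in\cG$ let $\psi_h(a)$ be the least $\xi$ with $h(\xi)=\psi(a)$, or $0$ if there is none. Write $\psi_h$ as a union of functions $\psi_{h,k}\in L[A]$ for $k<\omega$, and extend each of them to $[D]^\omega$ by the value $0$. The functions $h\circ\psi_{h,k}$ are as required.
\end{proof}

\subsection{The second uniform indiscernible}

If every real has a sharp, then
\[\uu=\sup\{\omega_1^{+L[x]}:x\in\mathbb R\}\leq\omega_2,\]
and this is the only description of $\uu$ that we use. If $H_{\kappa^+}^\#$ exists, then all reals have sharps after any forcing of size at most $\kappa$ \cite[Lemma 2.7]{dbv}. The following is Woodin's boundedness argument \cite[Lemma 3.15]{woodin}.

\begin{lemma}\label{lem bound}
Let $(\sM,\bbS)$ be countable, transitive and iterable, and let the real $x$ code it. Then the last model of any iteration of length $\omega_1+1$ has height less than $\omega_1^{+L[x]}$.
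\end{lemma}

\begin{proof}
Let $\kappa=\omega_1$, let $h\subseteq\Col(\omega,\kappa)$ be generic, and let $y\in L[x][h]$ be a real coding $x$ and $\kappa$. In $V[h]$, consider the reals that code the ordinals of the last model of some iteration of $\sM$ of length $\kappa+1$. They form a $\Sigma^1_1(y)$ set of wellorders. By $\Sigma^1_1$-boundedness their order types are less than $\omega_1^{L[y]}\leq\kappa^{+L[x]}$.
\end{proof}

\section{The strongly ssp property}

We recall the notions introduced in \cite[Section 3]{dbv}. A set $\mathcal X\subseteq[H_\theta]^\omega$ is \emph{projective stationary} if $\{N\in\mathcal X:N\cap\omega_1\in S\}$ is stationary for every stationary $S\subseteq\omega_1$.

\begin{definition}
Let $N\prec H_\theta$ be countable and let $\bbP\in N$ be a forcing. A condition $p^*$ is \emph{strongly $(N,\bbP)$-semigeneric} if every $q\leq p^*$ has a \emph{trace}. This is a condition $t$ such that $\Hull(N,\{t\})\cap\omega_1=N\cap\omega_1$ and every $r\leq t$ in $\Hull(N,\{t\})$ is compatible with $q$.

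The forcing $\bbP$ is \emph{strongly semiproper for $N$} if every $p\in\bbP\cap N$ has a strongly $(N,\bbP)$-semigeneric extension. It is \emph{strongly ssp} if for every regular $\theta$ with $\pow(\pow(\bbP))\in H_\theta$ this holds for projective stationary many $N\prec H_\theta$. It is \emph{strongly semiproper} if for every such $\theta$ it holds for club many $N$.
\end{definition}

Strongly ssp forcings are ssp and strongly semiproper forcings are semiproper \cite[Lemma 3.3]{dbv}. They add no new function on $\omega_1$ all of whose proper initial segments lie in $V$ \cite[Lemma 3.5]{dbv}.

\section{Games: catching, freezing and capturing}

Given a frame $\cF$, put $\mu=(2^\nu)^+$. A \emph{model} for $\cF$ is a countable $M\prec H_\mu$ with $\cF\in M$. The forcing relation of $\bbB$ is computed in $\sH$. As in \cite{dbv}, the player $P1$ issues challenges and the player $P2$ meets them by enlarging a model.

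\begin{definition}[The game $\game_M$]
Let $M$ be a model for $\cF$. Put $M_0=M$ and $D_0=\omega_1$, and let $b_0$ be the largest element of $\bbB$. In round $n<\omega$,
\begin{itemize}
\item $P1$ plays a dense open set $E_n\subseteq\bbB$ in $M_n\cap\sH$, a set $C_n\in I\cap M_n$, and an arbitrary $y_n\in\sH$;
\item $P2$ plays a countable $Z_n\subseteq\sH$ and three elements $b_{n+1},D_{n+1},f_n$ of $Z_n$;
\item we set $M_{n+1}=\Hull(M_n,Z_n)$.
\end{itemize}
The move of $P2$ must obey these rules.
\begin{enumerate}[label=(G\arabic*)]
\item $D_n\cup C_n\subseteq D_{n+1}\in I$ and $M_{n+1}\cap D_n=M_n\cap D_n$.
\item $b_{n+1}\in E_n$ and $b_{n+1}\leq b_n$.
\item $f_n$ is a function on $[D_{n+1}]^\omega$ and $f_n(M_{n+1}\cap D_{n+1})=y_n$.
\item If $S\in M_{n+1}\cap\sH$ and $b_{n+1}\Vdash S\in\dot U_{D_{n+1}}$, then $M_{n+1}\cap D_{n+1}\in S$.
\end{enumerate}
$P2$ wins if she obeys the rules in every round. We call $M$ \emph{good} if $P2$ has a winning strategy.
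\end{definition}

Rule (G1) freezes the model on $D_n$: we have $M_m\cap D_n=M_n\cap D_n$ for all $m\geq n$. In particular $M_n\cap\omega_1=M\cap\omega_1$. The game is closed, hence determined. If $\tau$ is a winning strategy for $P1$, then the tree of positions in which $P1$ has followed $\tau$ and $P2$ has obeyed the rules is well-founded. So $\tau$ cannot be defeated even in an outer model.

We give three sufficient conditions for the existence of many good models. For the first two we use the following notation. Given $F:H_\mu^{<\omega}\to H_\mu$ and $\beta<\omega_1$, let $M^\beta$ be the closure of $\beta\cup\{\cF\}$ under $F$ and a fixed set of Skolem functions for $H_\mu$. The sequence $(M^\beta:\beta<\omega_1)$ is continuous. To see that the good models are projective stationary, it is enough to find, for each $F$ and each stationary $S$, some $\alpha\in S$ such that $M^\alpha\cap\omega_1=\alpha$ and $M^\alpha$ is good.

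The first proposition adapts \cite[Proposition 4.4]{dbv}.

\begin{proposition}\label{prop generic}
Suppose that $\omega_1$ is everywhere generically measurable. Let $\lambda$ be a sufficiently large cardinal, let $\nu=2^\lambda$, and suppose that every subset of $\nu$ has a sharp. Then there is a frame $(\nu,A,\bbS)$ whose good models are projective stationary.
\end{proposition}

\begin{proof}
Taking a lottery sum, we get a forcing $\bbB$ and a name for a $V$-normal ultrafilter $U$ with well-founded ultrapower such that every stationary set is forced into $U$ by some condition. We view $U$ as an ultrafilter on $[\omega_1]^\omega$ that concentrates on ordinals. This gives a scheme $\bbS=(\{\omega_1\},\bbB,\dot U)$ in $V$. Assume that $\lambda\geq2^{\omega_1}$ and $\bbS\in H_{\lambda^+}$. Since $|H_{\lambda^+}|=\nu=\nu^{2^\omega}$, there is $A\subseteq\nu$ such that $L[A]$ includes $H_{\lambda^+}$ and contains all functions from $[\omega_1]^\omega$ to $\nu$. Every $V$-generic filter on $\bbB$ is generic over $L[A]$, and $\Ult(L[A],U)$ embeds into $\Ult(V,U)$. So $\bbS$ is a scheme in $L[A]$ and $\cF=(\nu,A,\bbS)$ is a frame.

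Fix $F$ and $S$. Let $g\subseteq\bbB$ be $V$-generic with $S\in U$, let $j:V\to W$ be the ultrapower map, and write $\kappa=\omega_1^V$. The $\kappa$-th term of $j((M^\beta:\beta<\omega_1))$ is
\[M=\bigcup_{\beta<\kappa}j[M^\beta].\]
So $M\subseteq\ran(j)$ and $M\cap j(\kappa)=\kappa\in j(S)$. By elementarity it suffices to show that $M$ is good for $j(\cF)$ in $W$.

Otherwise $P1$ has a winning strategy in $W$, and we defeat it in $V[g]$. We keep $M_n\subseteq\ran(j)$ and $b_n\in j[g]$. Suppose that $P1$ plays $(E_n,C_n,y_n)$. As $E_n\in\ran(j)$, there is $b_{n+1}\leq b_n$ in $E_n\cap j[g]$. Write $y_n=j(\psi)(\kappa)$ with $\psi:[\omega_1]^\omega\to\sH$. Since $j(\cG_\psi)=j[\cG_\psi]$, there is $f\in\cG_\psi$ with $y_n=j(f)(\kappa)$. Let $P2$ play $D_{n+1}=j(\kappa)$, $f_n=j(f)$ and $Z_n=\{b_{n+1},D_{n+1},f_n\}$.

Then $M_{n+1}\subseteq\ran(j)$, so $M_{n+1}\cap j(\kappa)=\kappa$ and (G1)--(G3) hold. For (G4), suppose that $j(T)\in M_{n+1}$ and that $b_{n+1}$ forces $j(T)$ into $j(\dot U)$. Then some condition in $g$ forces $T$ into $\dot U$, so $\kappa\in j(T)$.
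\end{proof}

\begin{proposition}\label{prop necessary}
Let $\cF$ be a frame. Suppose that some ssp forcing adds an iteration of length $\omega_1+1$ of a countable transitive model whose last model is $(\sH,\bbS)$. Then the good models for $\cF$ are projective stationary in $V$.
\end{proposition}

\begin{proof}
Suppose that $F$ and $S$ are a counterexample. For each $\beta\in S$ with $M^\beta\cap\omega_1=\beta$, fix a winning strategy $\tau_\beta$ for $P1$ in $\game_{M^\beta}$.

Let $(\sM_\alpha,j_{\alpha\beta},g_\alpha)$ be the iteration in the ssp extension $V[G]$. Choose a large regular $\chi$ and a countable $Y\prec H_\chi^{V[G]}$ with $\alpha=Y\cap\omega_1\in S$ that contains $\cF$, the iteration, and the sequences $(M^\beta)_\beta$ and $(\tau_\beta)_\beta$. Then $M^\alpha\subseteq Y$ and $M^\alpha\cap\omega_1=\alpha$. Put
\[X=Y\cap\sH=\ran(j_{\alpha\omega_1}),\qquad g=j_{\alpha\omega_1}[g_\alpha].\]
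Let $D=j_{\alpha\omega_1}(\bar D)\in I\cap X$. By \ref{def scheme}(c), the set $j_{\alpha,\alpha+1}[\bar D]$ is represented by the identity, so it is a countable set in $\sM_{\alpha+1}$. Hence $j_{\alpha+1,\omega_1}$ maps it to $X\cap D$. It follows that $X\cap D\in\sH$, and that
\begin{equation}\label{eq seed}
\text{if $T\in X$, $b\in g$ and $b\Vdash T\in\dot U_D$, then $X\cap D\in T$.}
\end{equation}

Call a set \emph{captured} if it equals $\psi(X\cap D)$ for some $D\in I\cap X$ and some function $\psi\in V\cap Y$. Here $D$ can always be increased. Hence a finite tuple of captured sets is captured, and so is its image under a function in $V\cap Y$. All elements of $V\cap Y$ are captured, as are all the sets $X\cap D$. So $\alpha$ and $\tau_\alpha$ are captured too.

We now defeat $\tau_\alpha$. We keep the position captured, and we maintain $M_n\subseteq Y$, $M_n\cap D_n=X\cap D_n$ and $b_n\in g$. The next move $(E_n,C_n,y_n)$ of $P1$ is then captured, and $E_n,C_n\in X$. So $y_n=\psi(X\cap D_{n+1})$ for some $D_{n+1}\in I\cap X$ that includes $D_n\cup C_n$ and some $\psi:[D_{n+1}]^\omega\to\sH$ in $V\cap Y$. By Lemma~\ref{lem cover} and elementarity, there is $f_n\in X$ with $f_n(X\cap D_{n+1})=y_n$. Choose $b_{n+1}\leq b_n$ in $g\cap E_n$, and let
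\[Z_n=(X\cap D_{n+1})\cup\{b_{n+1},D_{n+1},f_n\}.\]
This move lies in $V$ and is captured. We have $M_{n+1}\subseteq Y$ and $M_{n+1}\cap D_{n+1}=X\cap D_{n+1}$. So (G1)--(G3) hold, and (G4) follows from \eqref{eq seed}.
\end{proof}

We turn to locally Woodin cardinals. Such a cardinal is a limit of measurable cardinals of $V$. The first step is to pass to one of countable cofinality.

\begin{lemma}\label{lem cof}
Suppose that $\delta$ is locally Woodin, every subset of $\delta$ has a sharp, and $\lambda<\delta$. Then there are a cardinal $\nu\in(\lambda,\delta]$ of countable cofinality and a set $A\subseteq\nu$ such that $V_\nu\subseteq L[A]$ and $\nu$ is Woodin in $L[A]$.
\end{lemma}

\begin{proof}
In the inner model in which $\delta$ is Woodin, choose $B\subseteq\delta$ with $V_\delta\subseteq L[B]$. Then $\delta$ is Woodin in $L[B]$. Let $(c_n:n<\omega)$ be the first indiscernibles of $L[B]$ above $\delta$, and let $\gamma_0=\lambda$. Given $\gamma_n<\delta$, let $Y_n$ be the Skolem hull of $V_{\gamma_n}\cup\{B,\delta,c_0,\dots,c_{n-1}\}$ in $L_{c_n}[B]$. This hull belongs to $L[B]$ and has size less than $\delta$ there. So we can choose $\gamma_{n+1}\in(\gamma_n,\delta)$ with $Y_n\cap V_\delta\subseteq V_{\gamma_{n+1}}$.

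Let $\nu=\sup_n\gamma_n$ and $Y=\bigcup_nY_n$. Then $Y\prec\sH_B$ and $Y\cap V_\delta=V_\nu$. Lemma~\ref{lem stretch} gives an elementary embedding of $L[B\cap\nu]$ into $L[B]$ that is the identity on $V_\nu$ and sends $\nu$ to $\delta$. Take $A=B\cap\nu$.
\end{proof}

For the rest of this section, fix $\nu$ and $A$ as in the lemma. Let $I=\{V_\beta:\omega_1\leq\beta<\nu\}$ and let $\bbB$ be the countable stationary tower $\bbQ_{<\nu}$. Its conditions are the stationary sets $b\subseteq[D]^\omega$ with $D\in I$, and we write $D(b)$ for this $D$. We have $b'\leq b$ if $D(b)\subseteq D(b')$ and $a\cap D(b)\in b$ for all $a\in b'$. The name $\dot U_D$ denotes the set of members of the generic filter with $D(b)=D$. Stationarity is absolute between $L[A]$ and $V$ for these sets, since $V_\nu\subseteq L[A]$.

We apply two theorems of Woodin inside $L[A]$; see \cite[Sections 2.5 and 2.7]{larson}.
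\begin{enumerate}[label=(T\arabic*)]
\item $\bbS=(I,\bbB,\dot U)$ is a scheme.
\item For every dense $E\subseteq\bbB$ there are cofinally many inaccessible $\gamma<\nu$ with the following property. For club many countable $X\prec V_{\gamma+1}$ there is a countable $Y\prec V_{\gamma+1}$ such that $X\subseteq Y$, $Y\cap V_\beta=X\cap V_\beta$ for all $\beta\in X\cap\gamma$, and $Y\cap D(e)\in e$ for some $e\in E\cap Y\cap V_\gamma$.
\end{enumerate}
The property of $\gamma$ in (T2) is a statement about $E\cap V_\gamma$ and $V_{\gamma+2}$, so it is true in $V$ as well. Since $\nu$ has countable cofinality, every function from $[D]^\omega$ to $\nu$ is a countable union of elements of $V_\nu$. Thus $\cF=(\nu,A,\bbS)$ is a frame. Note also that $M\cap\nu$ is cofinal in $\nu$ for every model $M$.

The next lemma allows $P2$ to code an arbitrary ordinal into a supremum without adding that ordinal to her model.

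\begin{lemma}\label{lem code}
Let $M$ be a model and let $\gamma<\kappa<\nu$ be in $M$, with $\kappa$ measurable. Let $T\subseteq\kappa$ be a stationary set of ordinals of countable cofinality. Then there is a countable $Z\subseteq\kappa$ such that $M'=\Hull(M,Z)$ satisfies $M'\cap V_\gamma=M\cap V_\gamma$ and $\sup(M'\cap\kappa)\in T$.
\end{lemma}

\begin{proof}
Let $W\in M$ be a measure on $\kappa$. Suppose that $N\supseteq M$ is a model and $\zeta\in\bigcap(W\cap N)$. If $f\in N$ and $f(\zeta)\in V_\gamma$, then $f$ takes values in $V_\gamma$ on a set in $W$. So $f$ is constant on a set in $W\cap N$, and $f(\zeta)\in N$. Hence $\Hull(N,\{\zeta\})\cap V_\gamma=N\cap V_\gamma$.

For large $\chi$, choose $K\prec H_\chi$ with $M\in K$ and $K\cap\kappa=\rho\in T$. Let $(\rho_k:k<\omega)$ be cofinal in $\rho$ and let $N_0=M$. Given $N_k\in K$, choose $\zeta_k\in K\cap\bigcap(W\cap N_k)$ above $\rho_k$, and let $N_{k+1}=\Hull(N_k,\{\zeta_k\})\in K$. Each $N_k$ is countable, hence a subset of $K$. So $Z=\{\zeta_k:k<\omega\}$ gives $\sup(M'\cap\kappa)=\rho$.
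\end{proof}

\begin{proposition}\label{prop woodin}
For this frame, every model $M$ is good. Moreover, for each $\beta_0\in M\cap\nu$ the player $P2$ has a winning strategy that keeps $M_n\cap V_{\beta_0}=M\cap V_{\beta_0}$ for all $n$.
\end{proposition}

\begin{proof}
Say that a model $N$ \emph{catches} $b$ if $b\in N$ and $N\cap D(b)\in b$. We use the standard fact that a set $T\subseteq[D]^\omega$ is stationary if $T,D\in N$ and $N\cap D\in T$. The player $P2$ maintains that $M_n$ catches $b_n$. Suppose that $P1$ plays $(E_n,C_n,y_n)$. Choose $\beta\in M_n\cap\nu$ with $\beta\geq\beta_0$ and $D_n\cup C_n\cup D(b_n)\subseteq V_\beta$.

\emph{Catching.} By (T2) and elementarity there is $\gamma\in M_n$ above $\beta$ that has the property in (T2) for $E_n$, with a witnessing club in $M_n$. The set $X=M_n\cap V_{\gamma+1}$ belongs to this club. Take $Y$ and $e$ as in (T2), and let $M'=\Hull(M_n,Y\cap V_\gamma)$. For every function $f\in M_n$ we have $f\cap(V_\gamma\times V_\gamma)\in X\subseteq Y$. Therefore $M'\cap V_\gamma=Y\cap V_\gamma$. So $M'\cap V_\beta=M_n\cap V_\beta$, and $M'$ catches both $b_n$ and $e$. The set
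\[b_{n+1}=\{a\in[V_\gamma]^\omega:a\cap D(b_n)\in b_n\text{ and }a\cap D(e)\in e\}\]
belongs to $M'$ and contains $M'\cap V_\gamma$. So it is a condition below $b_n$ and $e$, and it lies in $E_n$.

\emph{Capturing.} Write $y_n=h(\xi)$ with $h\in\cG\subseteq M$ and $\xi<\nu$. Choose a measurable $\kappa\in M\cap\nu$ above $\gamma$ and $\xi$. By Solovay's theorem there is in $M$ a partition $(T_\zeta:\zeta<\kappa)$ of the ordinals below $\kappa$ of countable cofinality into stationary sets. Apply Lemma~\ref{lem code} to $M'$ and $T_\xi$. This gives $M''\supseteq M'$ with $M''\cap V_\gamma=M'\cap V_\gamma$ and $\sup(M''\cap\kappa)\in T_\xi$. Let $D_{n+1}=V_\kappa$. For $a\in[V_\kappa]^\omega$ put
\[f_n(a)=h(\zeta)\quad\text{if }\sup(a\cap\kappa)\in T_\zeta,\]
and put $f_n(a)=\emptyset$ if there is no such $\zeta$. Then $f_n\in M\cap\sH$. Let $P2$ play $Z_n=M''\cap\sH$, so that $M_{n+1}=M''$.

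Rules (G1)--(G3) hold, $M_{n+1}$ catches $b_{n+1}$, and $M_{n+1}\cap V_{\beta_0}=M_n\cap V_{\beta_0}$. For (G4), let $S\in M_{n+1}$ be a subset of $[V_\kappa]^\omega$ with $M_{n+1}\cap V_\kappa\notin S$. The set
\[\{a\in[V_\kappa]^\omega\setminus S:a\cap V_\gamma\in b_{n+1}\}\]
belongs to $M_{n+1}$ and contains $M_{n+1}\cap V_\kappa$. So it is a condition below $b_{n+1}$, and it forces $S\notin\dot U_{V_\kappa}$.
\end{proof}

\section{The forcing $\bbP(\cF)$}

Let $\cF$ be any frame. The following definition follows \cite[Section 5]{dbv}, with $\game_M$ in place of the game used there.

\begin{definition}
A \emph{block} is a triple $B=(M,z,\Sigma)$, where $M$ is a good model, $\Sigma$ is a winning strategy for $P2$ in $\game_M$, and $z$ is a play of finitely many rounds in which $P2$ follows $\Sigma$. We write $\Ext(B)$ for the last model $M_n$ of $z$. A block $(M,z',\Sigma)$ \emph{extends} $B$ if $z'$ extends $z$. We write $B\lessdot B'$ if $B\in\Ext(B')$.

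A condition in $\bbP(\cF)$ is a finite set of blocks that is linearly ordered by $\lessdot$. We let $q\leq p$ if every block of $p$ has an extension in $q$.
\end{definition}

There are at most $2^\nu$ positions in the game. So blocks belong to $H_\mu$, and $|\bbP(\cF)|\leq2^{2^\nu}$. If $B\lessdot B'$, then $\Ext(B)$ is a countable element of $\Ext(B')$, hence also a subset of it. Therefore $\lessdot$ is transitive, and distinct blocks of a condition have models with distinct intersections with $\omega_1$.

\begin{lemma}\label{lem semigeneric}
Let $\theta$ be large and regular, and let $N\prec H_\theta$ be countable with $\cF,\bbP(\cF)\in N$. Suppose that $\Sigma$ is a winning strategy for $P2$ in $\game_M$, where $M=N\cap H_\mu$. Then for every $p\in\bbP(\cF)\cap N$, the condition $p^*=p\cup\{(M,\emptyset,\Sigma)\}$ is strongly $(N,\bbP(\cF))$-semigeneric.

More precisely, let $q\leq p^*$, let $B=(M,z,\Sigma)\in q$, and let $Z$ be the union of the sets $Z_n$ played in $z$. Then $q$ has a trace in $\Hull(N,Z)$, and $\Hull(N,Z)\cap H_\mu=\Ext(B)$.
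\end{lemma}

\begin{proof}
Since $p\subseteq M$, the set $p^*$ is a condition. Every function in $N$ from a subset of $\sH^{<\omega}$ into $H_\mu$ belongs to $M$. Hence $\Hull(N,Z)\cap H_\mu=\Hull(M,Z)=\Ext(B)$.

Let $t=\{B'\in q:B'\lessdot B\}$. Then $t\in\Ext(B)$, so $\Hull(N,\{t\})\subseteq\Hull(N,Z)$. By (G1) this hull has the same countable ordinals as $N$. Suppose that $r\leq t$ belongs to $\Hull(N,\{t\})$. Then $r\in\Ext(B)$, so every block of $r$ is $\lessdot$-below $B$, which is the least block of $q\setminus t$. Thus $r\cup(q\setminus t)$ is a condition below both $r$ and $q$.
\end{proof}

\begin{lemma}\label{lem extend}
Let $B\in p\in\bbP(\cF)$, and let $(E,C,y)$ be a legal next move for $P1$ in the play of $B$. Suppose that $y\in\Ext(B')$ for all $B'\in p$ with $B\lessdot B'$. Let $B^+$ be the extension of $B$ by this move and the answer of its strategy. Then $(p\setminus\{B\})\cup\{B^+\}$ is a condition below $p$.
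\end{lemma}

\begin{proof}
The blocks below $B$ belong to $\Ext(B)\subseteq\Ext(B^+)$. If $B\lessdot B'$, then $B$, $E$, $C$ and $y$ all belong to $\Ext(B')$, and so does $B^+$.
\end{proof}

Assume now that the good models are projective stationary. Projective stationary sets lift from $H_\mu$ to $H_\theta$, so $\bbP(\cF)$ is strongly ssp by Lemma~\ref{lem semigeneric}. Let $G$ be a generic filter.

Any condition can be extended by putting on top a good model that contains a given element of $H_\mu$. So the ordinals $M\cap\omega_1$, for blocks $(M,z,\Sigma)\in\bigcup G$, form an unbounded subset of $\omega_1$. Call $B\in\bigcup G$ an \emph{$\alpha$-block} if it gives the $\alpha$-th of these ordinals. Any two $\alpha$-blocks have a common extension. We define
\[X_\alpha=\bigcup\{\Ext(B)\cap\sH:B\text{ is an $\alpha$-block}\}.\]
Each $X_\alpha$ is a countable elementary submodel of $\sH$, and $\bigcup_{\alpha<\omega_1}X_\alpha=\sH$. By Lemma~\ref{lem extend} with $y=\emptyset$ and genericity, the $\alpha$-blocks determine an infinite play. In it $P1$ plays every dense open subset of $\bbB$ in $X_\alpha$ and every element of $I\cap X_\alpha$. Hence the conditions $b_n$ of this play generate a filter $g^\alpha\subseteq\bbB\cap X_\alpha$ that meets all dense sets in $X_\alpha$.

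\begin{proposition}\label{prop iteration}
The transitive collapses $\sM_\alpha$ of the models $X_\alpha$, together with the images of the filters $g^\alpha$ and the maps induced by inclusion, form an iteration with direct limit $(\sH,\bbS)$. The model $\sM_0$ is iterable.
\end{proposition}

\begin{proof}
\begin{claim}\label{cl frozen}
If $\alpha<\beta$ and $D\in I\cap X_\alpha$, then $X_\alpha\subseteq X_\beta$ and $X_\alpha\cap D\in X_\beta$.
\end{claim}
\begin{claimproof}
Every $\alpha$-block has an extension $B$ such that $B\lessdot B'$ for some $\beta$-block $B'$. This gives the inclusion. If the play of $B$ is long enough, then $D\in\Ext(B)$ and $D\subseteq D_n$ for its last set $D_n$. By (G1) we then have $X_\alpha\cap D=\Ext(B)\cap D\in\Ext(B')$. This set belongs to $\sH$ because $\cF$ is a frame.
\end{claimproof}

\begin{claim}\label{cl ultra}
Let $D\in I\cap X_\alpha$ and let $S\in X_\alpha$ be a subset of $[D]^\omega$. Then $X_\alpha\cap D\in S$ if and only if some $b\in g^\alpha$ forces $S\in\dot U_D$.
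\end{claim}
\begin{claimproof}
Some member of $g^\alpha$ forces either $S$ or its complement into $\dot U_D$. So it suffices to prove the implication from right to left. Choose $n\geq1$ such that $S,D\in M_n$, $D\subseteq D_n$ and $b_n\leq b$. Then $b_n$ forces $\{a\in[D_n]^\omega:a\cap D\in S\}$ into $\dot U_{D_n}$. By (G4) we have $M_n\cap D\in S$, and by (G1) we have $M_n\cap D=X_\alpha\cap D$.
\end{claimproof}

\begin{claim}\label{cl capture}
If $\alpha_0<\beta$ and $y\in X_\beta$, then there are $\alpha\in[\alpha_0,\beta)$, $D\in I\cap X_\alpha$ and $f\in X_\alpha$ with $y=f(X_\alpha\cap D)$.
\end{claim}
\begin{claimproof}
Choose $p\in G$ that contains an $\alpha_0$-block and a $\beta$-block $B'$ with $y\in\Ext(B')$. Given $q\leq p$, let $B$ be the immediate $\lessdot$-predecessor in $q$ of the extension of $B'$. By Lemma~\ref{lem extend} we may extend $B$ by a round in which $P1$ plays $y$. The resulting conditions are dense below $p$, so one of them is in $G$. Its extended block is an $\alpha$-block for some $\alpha\in[\alpha_0,\beta)$. The claim now follows from (G3) and (G1).
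\end{claimproof}

By Claims \ref{cl frozen} and \ref{cl capture},
\[X_{\alpha+1}=\{f(X_\alpha\cap D):D\in I\cap X_\alpha,\ f\in X_\alpha\text{ a function on }[D]^\omega\},\]
and $X_\beta=\bigcup_{\alpha<\beta}X_\alpha$ for limit $\beta$. By Claim~\ref{cl ultra} and \L o\'s's theorem, the map $[f]\mapsto f(X_\alpha\cap D)$ is an isomorphism from the ultrapower of $X_\alpha$ given by $g^\alpha$ onto $X_{\alpha+1}$. It turns the ultrapower map into the inclusion. So we have an iteration with direct limit $\sH$. Finally, $X_0$ contains $A$, $\nu$, $\bbS$ and all $c_n$. Hence $\sM_0$ is iterable by Lemmas \ref{lem stretch} and \ref{lem iterable}, applied in $V[G]$.
\end{proof}

\begin{theorem}\label{th equiv}
For every frame $\cF=(\nu,A,\bbS)$ the following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item Some ssp forcing adds an iteration of length $\omega_1+1$ of a countable transitive model whose last model is $(\sH,\bbS)$.
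\item The good models for $\cF$ are projective stationary.
\item $\bbP(\cF)$ is strongly ssp and adds such an iteration whose first model is iterable.
\end{enumerate}
If they hold, then $\bbP(\cF)$ adds a real $x$ with $\omega_1^{+L[x]}>\nu$. If in addition $H_\theta^\#$ exists for $\theta=(2^{2^\nu})^+$, then $\bbP(\cF)$ forces that all reals have sharps and $\uu>\nu$.
\end{theorem}

\begin{proof}
$\boxed{(a)\Rightarrow(b)}$ is Proposition~\ref{prop necessary}. $\boxed{(b)\Rightarrow(c)}$ is Lemma~\ref{lem semigeneric} together with Proposition~\ref{prop iteration}. $\boxed{(c)\Rightarrow(a)}$ is trivial. The remaining assertions follow from Lemma~\ref{lem bound} and the bound $|\bbP(\cF)|\leq2^{2^\nu}$.
\end{proof}

\begin{theorem}\label{th main}
Suppose that every set has a sharp.
\begin{enumerate}
\item If $\omega_1$ is everywhere generically measurable, then for every ordinal $\lambda$ there is a strongly ssp forcing that forces $\uu>\lambda$.
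\item If $\delta$ is locally Woodin, then for every $\lambda<\delta$ there is a strongly semiproper forcing that forces $\uu>\lambda$ and gives no uncountable regular cardinal countable cofinality.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) follows from Proposition~\ref{prop generic} and Theorem~\ref{th equiv}.

For (2), take the frame $\cF$ of Proposition~\ref{prop woodin}, with $\nu>\lambda$ given by Lemma~\ref{lem cof}. Every model is good. So $\bbP(\cF)$ is strongly semiproper by Lemma~\ref{lem semigeneric}, and it forces $\uu>\lambda$ by Theorem~\ref{th equiv}.

Let $\rho$ be regular and uncountable, so that $\rho\neq\nu$. Let $p$ force that $\dot s:\omega\to\rho$. Choose $N$ as in Lemma~\ref{lem semigeneric} with $p,\dot s,\rho\in N$, and let $M=N\cap H_\mu$. Choose a winning strategy $\Sigma$ in $\game_M$. If $\rho<\nu$, choose it so that it keeps $M_n\cap\rho=M\cap\rho$. We show that $p^*=p\cup\{(M,\emptyset,\Sigma)\}$ forces $\ran(\dot s)\subseteq\sup(N\cap\rho)$.

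Let $q\leq p^*$ and $k<\omega$. Let $B$ and $Z$ be as in Lemma~\ref{lem semigeneric}, and let $t\in\Hull(N,Z)$ be a trace of $q$. Some $r\leq t$ in $\Hull(N,\{t\})$ forces $\dot s(k)=\xi$ for an ordinal $\xi\in\Hull(N,Z)$, and $r$ is compatible with $q$. If $\rho<\nu$, then $\xi\in\Ext(B)\cap\rho=N\cap\rho$. If $\rho>\nu$, then every function in $N$ from $\sH^{<\omega}$ to $\rho$ is bounded by an element of $N\cap\rho$. In both cases $\xi<\sup(N\cap\rho)$.
\end{proof}

The first item of the next corollary extends \cite[Corollary 21]{cs}, where $\NS$ is assumed to be precipitous.

\begin{corollary}\label{cor axioms}
\leavevmode
\begin{enumerate}
\item Assume $\mathsf{BMM}$. If $\omega_1$ is everywhere generically measurable, or if there is a locally Woodin cardinal, then $\uu=\omega_2$.
\item If every set has a sharp and there is a locally Woodin cardinal, then the bounded forcing axiom for strongly semiproper forcings implies $\uu=\omega_2$.
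\item If $\kappa$ is an inaccessible limit of locally Woodin cardinals, then some semiproper forcing forces that all reals have sharps and $\uu=\omega_2=\kappa$.
\end{enumerate}
\end{corollary}

\begin{proof}
$\mathsf{BMM}$ implies that every set has a sharp \cite[Theorem 1.3]{schindler}. For $\xi<\omega_2$, the statement that $\xi<\omega_1^{+L[x]}$ for some real $x$ is $\Sigma_1$ in the parameters $\xi$ and $\omega_1$. It is forced by the forcings of Theorem~\ref{th main}, taken with $\lambda=\omega_2$. This proves (1) and (2).

For (3), note that every set in $V_\kappa$ has a sharp, and that a locally Woodin cardinal $\delta$ remains so after forcing with an element of $V_\delta$. Define a revised countable support iteration $(\bbP_\alpha:\alpha\leq\kappa)$. At stage $\alpha$, apply Theorem~\ref{th main}(2) in the current $V_\kappa$ to make $\uu$ larger than $\alpha$ and $2^{|\bbP_\alpha|}$. In particular this collapses $2^{|\bbP_\alpha|}$ to $\omega_1$. By \cite[Chapter X]{shelah}, the forcing $\bbP_\kappa$ is semiproper and $\kappa$-cc. Every real of the extension appears at an intermediate stage, so it has a sharp, and $\kappa\leq\uu\leq\omega_2\leq\kappa$.
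\end{proof}

\section{Extender models}

We use Mitchell--Steel premice, with the notation of \cite{steel}. We write $o(\mathcal N)$ for the ordinal height of $\mathcal N$.

\begin{theorem}\label{th mice}
Let $\cW$ be a countable $(\omega,\omega_1,\omega_1+1)$-iterable premouse that satisfies $\ZFC$. Suppose that the critical points of the extenders on its sequence are unbounded in $o(\cW)$, so that every set of $\cW$ has a sharp in $\cW$. Then the following are equivalent in $\cW$.
\begin{enumerate}[label=(\alph*)]
\item Some $\omega_1$-preserving forcing increases $\uu$.
\item There is a locally Woodin cardinal.
\item Some strongly semiproper forcing makes $\uu$ larger than the ground model $\omega_2$.
\end{enumerate}
\end{theorem}

Say that a premouse $\mathcal N$ has a \emph{trivial $Q$-structure at $\delta$} if it has a proper initial segment of height at least $\delta$, with no extenders indexed at or above $\delta$, over which a counterexample to the Woodinness of $\delta$ is definable. Call a cofinal branch $b$ of a normal tree $\cT$ \emph{$L$-guided} if the well-founded part of $\mathcal M_b^{\cT}$ has a trivial $Q$-structure at $\delta(\cT)$. Call a tree \emph{$L$-guided} if its models are well-founded and all the branches that it chooses are $L$-guided. Besides the comparison lemma, we need two standard facts. The first is proved by iterating the last extender of $\mathcal N|\zeta$ through the ordinals. For the second see \cite[Section 6]{steel}.
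\begin{enumerate}[label=(F\arabic*)]
\item If $\mathcal N$ is iterable, $\delta$ is a cardinal of $\mathcal N$, and $\mathcal N|\zeta$ is active with $\zeta>\delta$, then every subset of $\delta$ in $L(\mathcal N|\delta)$ belongs to $\mathcal N|\zeta$.
\item A normal tree has at most one $L$-guided branch. Every $L$-guided tree on an iterable sound premouse that projects to $\omega$ follows its unique iteration strategy.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{th mice}]
$\boxed{(b)\Rightarrow(c)}$ is Theorem~\ref{th main}(2), and $\boxed{(c)\Rightarrow(a)}$ is trivial.

\smallskip\noindent
$\boxed{(a)\Rightarrow(b)}$ Suppose that $\cW$ has no locally Woodin cardinal. If a limit cardinal $\delta$ of $\cW$ were Woodin in $L(\cW|\delta)$, then we would have $\cW|\delta=V_\delta^{\cW}$, and $\delta$ would be locally Woodin. So by (F1),
\begin{equation}\label{eq trivial}
\text{$\cW$ has a trivial $Q$-structure of height ${<}\delta^{+\cW}$ at each of its limit cardinals $\delta$.}
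\end{equation}
Let $\kappa=\omega_1^{\cW}$. Let $G\subseteq\bbQ$ be generic over $\cW$ with $\kappa=\omega_1^{\cW[G]}$, and let $x=\dot x^G$ be a real. We will find a real $u_0\in\cW$ with $\kappa^{+L[x]}\leq\kappa^{+L[u_0]}$.

Choose a cardinal $\theta$ of $\cW$ that is much larger than $\kappa$ and the ranks of $\bbQ$ and $\dot x$. By the initial segment condition, there is an active $R\lhd\cW$ whose last extender is a normal measure with critical point above $\theta$. Let $P=\cW|\theta'$, where $\theta'>o(R)$ is a successor cardinal of $\cW$.

Iterating $R$ through the ordinals leaves behind a proper class model of $\ZFC$ that has the same $H_\theta$ as $\cW$. The filter $G$ is generic over this model. It follows that for every real $u\in\cW[G]$ we have $\omega_1^{L[u]}\leq\kappa$, and that $\cW[G]$ computes $\kappa^{+L[u]}$ correctly.

In $\cW[G]$, choose a countable $Y\prec P$ that contains $\bbQ$, $\dot x$ and $R$, such that $G\cap Y$ meets every dense subset of $\bbQ$ in $Y$. Let $\bar P$ be the transitive collapse of $Y$, and let $\bar R$ and $\bar G$ be the images of $R$ and $G\cap Y$. Then $\bar P$ is iterable and $o(\bar P)<\kappa$. For a premouse $R'$ whose last extender is a normal measure, let $R'_\kappa$ denote its $\kappa$-th linear iterate by this measure.

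\begin{claim}\label{cl height}
$\kappa^{+L[x]}\leq o(\bar R_\kappa)$.
\end{claim}
\begin{claimproof}
Iterating $\bar R$ through the ordinals leaves behind a proper class model $\bar W$. The filter $\bar G$ is generic over $\bar W$, and $x\in\bar W[\bar G]$. The critical point of the last extender of $\bar R_\kappa$ is at least $\kappa$. Its successor in $\bar R_\kappa$ is a cardinal of $\bar W$ above the size of the forcing. So this successor is a cardinal of $L[x]$ above $\kappa$.
\end{claimproof}

Choose $M\lhd\cW|\kappa$ that projects to $\omega$ and satisfies $o(M)>o(\bar P)$.

\begin{claim}\label{cl compare}
There is an $L$-guided tree on $M$, of length less than $\kappa$ and with models of height less than $\kappa$, such that $\bar R$ embeds elementarily into an initial segment of its last model.
\end{claim}
\begin{claimproof}
Compare $M$ with $\bar P$, with last models $M'$ and $P'$. The premouse $M$ is sound, projects to $\omega$, and is not an initial segment of $\bar P$. So the main branch on the $\bar P$-side does not drop, and $P'\unlhd M'$. The branch embedding $i:\bar P\to P'$ is elementary, and it embeds $\bar R$ into $i(\bar R)\lhd M'$.

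Consider a limit stage of the comparison, and let $\delta$ be the supremum of the indices used before it. These indices are cardinals of $P'$. Since $P'$ has a largest cardinal, $\delta$ is a limit cardinal of $P'$ below $o(P')$. By \eqref{eq trivial} and elementarity, $P'$ has a trivial $Q$-structure at $\delta$, and this structure lies below the next cardinal of $P'$, if there is one. Any index used later is a cardinal of $P'$ above $\delta$ or equals $o(P')$. So the models on both sides at this stage already have the same trivial $Q$-structure. Thus both trees are $L$-guided.

Let $u\in\cW[G]$ be a real coding $M$ and $\bar P$. By induction the comparison belongs to $L[u]$. Indeed, at each limit stage an $L$-guided branch exists in a collapse of $L[u]$ by $\Sigma^1_1$-absoluteness. It is unique by (F2), so it lies in $L[u]$. The proof of the comparison lemma, run in $L[u]$, shows that the comparison is countable there. As $\omega_1^{L[u]}\leq\kappa$, the claim follows.
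\end{claimproof}

Let $u_0\in\cW$ be a real coding $M$. Let $h\subseteq\Col(\omega,\kappa)$ be generic over $L[u_0]$, and let $y\in L[u_0][h]$ be a real coding $u_0$ and $\kappa$. Consider the $L$-guided trees on $M$ of length less than $\kappa$ whose models have height less than $\kappa$. Let $\mathcal R$ be the set of those initial segments of their last models whose last extender is a normal measure. The reals that code the ordinals of $R'_\kappa$ for some $R'\in\mathcal R$ form a $\Sigma^1_1(y)$ set, because well-foundedness of the models of the tree is witnessed by order preserving maps into $\kappa$. By (F2) and the iterability of $M$ for stacks, all these reals code wellorders. So by $\Sigma^1_1$-boundedness,
\[o(R'_\kappa)<\omega_1^{L[y]}\leq\kappa^{+L[u_0]}\qquad\text{for all }R'\in\mathcal R.\]
By Claim~\ref{cl compare}, the premouse $\bar R$ embeds into some $R'\in\mathcal R$, and hence $\bar R_\kappa$ embeds into $R'_\kappa$. Claim~\ref{cl height} now gives $\kappa^{+L[x]}<\kappa^{+L[u_0]}$. Since $x$ was arbitrary, $\uu^{\cW[G]}=\uu^{\cW}$.
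\end{proof}

\begin{remark}
\leavevmode
\begin{enumerate}
\item If $\NS$ is precipitous, then in Proposition~\ref{prop generic} we may take $\bbB=\NS^+$ and any $\lambda\geq2^{\omega_1}$. Theorem~\ref{th equiv} then forces $\uu>2^\lambda$ from no more sharps than \cite[Corollary 5.11(1)]{dbv} uses to force $\uu>\lambda$.
\item Theorem~\ref{th mice} is a statement about extender models only. We do not claim that the two hypotheses of Theorem~\ref{th main} exhaust the possibilities over an arbitrary ground model. Nor do our results determine the consistency strength of $\uu=\omega_2$ together with sharps for reals, for which \cite{sw} gives the lower bound of a strong cardinal.
\item The forcing of Theorem~\ref{th main}(2) preserves uncountable cofinalities as uncountable, but it collapses $\omega_2$. We do not know whether $\uu$ can be increased by a forcing that preserves both $\omega_1$ and $\omega_2$.
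\end{enumerate}
\end{remark}

\end{document}
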